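\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
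\newcommand{\sX}{\mathsf{X}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of the hydrodynamic and Newtonian limits of rVMB]
{A short proof of the hydrodynamic and Newtonian limits from the relativistic
Vlasov--Maxwell--Boltzmann system to the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xiong and Zhang justified the Hilbert expansion of the one-species
relativistic Vlasov--Maxwell--Boltzmann system uniformly in the speed of light
$\cc$. They deduced convergence to the Euler--Poisson system at the rate
$\ep+\cc^{-1}$, where $\ep$ is the Knudsen number. We give a short
self-contained proof of both results under the same hypotheses. Lorentz boosts
carry momentum derivatives through the collision operator, one convexity
argument gives the kernel bounds, and the fluid equations are treated in entropy
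variables. The remainder is then controlled by three linear inequalities. A
derivative that commutes with the hydrodynamic projection yields the $H^1$ bound
without losing a power of $\ep$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and formulation}
Consider a dilute gas of relativistic electrons moving through a fixed ion
background of constant density $\bar n>0$. Take the mass, the charge and
Boltzmann's constant equal to one. The distribution $F(t,x,p)$, where
$x,p\in\R^3$, and the field $U=(E,B)$ obey the relativistic
Vlasov--Maxwell--Boltzmann system (rVMB)
\begin{equation}\label{rvmb}
\left\{\begin{aligned}
&SF+G[U]\cdot\nabla_pF=\ep^{-1}Q(F,F),\\
&\partial_tU+\cc\,\mathcal AU=4\pi(\jj[F],0),\\
&\dv E=4\pi(\bar n-\nn[F]),\qquad \dv B=0 .
\end{aligned}\right.
\end{equation}
Here $\ep$ is the Knudsen number, $\cc$ is the speed of light, and
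\begin{gather*}
p^0=\sqrt{\cc^2+|p|^2},\qquad \gamma(p)=p^0/\cc,\qquad \hat p=p/\gamma(p),\qquad
\En(p)=\cc(p^0-\cc),\\
S=\partial_t+\hat p\cdot\nabla_x,\qquad G[U]=-E-\frac{p}{p^0}\times B,\qquad
\mathcal AU=(-\nabla\times B,\nabla\times E),\\
\nn[F]=\int F\,dp,\qquad \jj[F]=\int\hat pF\,dp .
\end{gather*}
The particles are hard spheres. Thus, with
$\mathfrak s=2(p^0q^0-p\cdot q+\cc^2)$,
\begin{equation}\label{Q}
\begin{gathered}
Q(F,H)(p)=\int\big[F(p')H(q')-F(p)H(q)\big]\,d\pi_p,\\
d\pi_p=\frac{\cc\,\mathfrak s}{2p^0}\,
\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,
\frac{dq}{q^0}\frac{dp'}{p'^0}\frac{dq'}{q'^0}.
\end{gathered}
\end{equation}
We put $\Qs(F,H)=Q(F,H)+Q(H,F)$. As a basis of collision invariants we take
\[
\psi=(1,p,-\En(p)).
\]
Unlike $(1,p,p^0/\cc)$, it remains a basis in the limit $\cc\to\infty$.

\subsection{Hilbert expansion}
We look for solutions of the form
\begin{equation}\label{exp}
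(F^{\ep,\cc},U^{\ep,\cc})=(F^a,U^a)+\ep^k(F_R,U_R),\qquad
(F^a,U^a)=\sum_{n=0}^{2k-1}\ep^n(F_n,U_n),
\end{equation}
where the coefficients depend on $\cc$ but not on $\ep$. Matching powers of $\ep$
gives $Q(F_0,F_0)=0$ and
\begin{equation}\label{hier}
\left\{\begin{aligned}
&SF_n+\sum_{i+j=n}G[U_i]\cdot\nabla_pF_j=\sum_{i+j=n+1}Q(F_i,F_j),\\
&\partial_tU_n+\cc\,\mathcal AU_n=4\pi(\jj[F_n],0),\\
&\dv E_n=4\pi(\bar n\mathbf 1_{n=0}-\nn[F_n]),\qquad\dv B_n=0 .
\end{aligned}\right.
\end{equation}
At the last order $n=2k-1$ we keep only the five $\psi$-moments of the first
equation. Define the residual $A$ by
\[
\ep^kA=\ep^{-1}Q(F^a,F^a)-SF^a-G[U^a]\cdot\nabla_pF^a .
\]
Then \eqref{rvmb} is equivalent to
\begin{equation}\label{rem}
\left\{\begin{aligned}
&SF_R+G[U^a+\ep^kU_R]\cdot\nabla_pF_R
=\ep^{-1}\Qs\big(F^a+\tfrac12\ep^kF_R,F_R\big)-G[U_R]\cdot\nabla_pF^a+A,\\
&\partial_tU_R+\cc\,\mathcal AU_R=4\pi(\jj[F_R],0),\qquad
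\dv E_R=-4\pi\nn[F_R],\qquad\dv B_R=0 .
\end{aligned}\right.
\end{equation}

\subsection{The relativistic Euler--Maxwell and the classical Euler--Poisson systems}
Let $Z(\theta)=\int e^{-\En/\theta}dp$. The Maxwellian with proper density $n$,
four-velocity $(u^0,u)$ and temperature $\theta$ is $e^{V\cdot\psi}$, where
\begin{equation}\label{V}
V=\Big(\log\frac{n}{Z(\theta)}-\frac{\En(u)}\theta,\ \frac u\theta,\
\frac{\gamma(u)}\theta\Big).
\end{equation}
Its current is $nu$, and its entropy per particle is
\[
\eta=1+\log(Z(\theta)/n)+\theta Z'(\theta)/Z(\theta).
\]
These are the usual formulas, since
$Z(\theta)=4\pi\cc\theta e^{\cc^2/\theta}K_2(\cc^2/\theta)$, but we shall not need
Bessel functions.

We write $F_0=\M=e^{V\cdot\psi}$, with parameters $(n_\ee,u_\ee,T_\ee)$, and
$U_0=U_\ee=(E_\ee,B_\ee)$. The relativistic Euler--Maxwell system (rEM) is
\begin{equation}\label{rEM}
\int\psi\,\big(S\M+G[U_\ee]\cdot\nabla_p\M\big)\,dp=0,\qquad
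\partial_tU_\ee+\cc\,\mathcal AU_\ee=4\pi(\jj[\M],0),
\end{equation}
together with the two Gauss laws. Smooth solutions transport $\eta$ with the fluid.
The isentropic system considered in \cite{WXZ} is \eqref{rEM} restricted to a
constant value $\eta\equiv\bar\eta$. Its formal limit as $\cc\to\infty$ is the
isentropic Euler--Poisson system (EP)
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\qquad
\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla(\rho\theta)=-\rho\nabla\phi,\\
&\Delta\phi=4\pi(\bar n-\rho),\qquad
\theta=(2\pi)^{-1}e^{\frac23\bar\eta-\frac53}\rho^{2/3}.
\end{aligned}\right.
\end{equation}

\subsection{Earlier work on the two limits}
The truncated Hilbert expansion was first justified by Caflisch \cite{Caflisch}.
Guo, Jang and Jiang \cite{GJJ} estimated its remainder by the $L^2$--$L^\infty$
method of \cite{Guo10}, and Guo and Jang \cite{GJ} included a Poisson field. At a
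fixed speed of light, Speck and Strain \cite{SS} treated the relativistic Boltzmann
equation. Guo and Xiao \cite{GX} treated rVMB in an $H^1$--$W^{1,\infty}$ framework,
which we also use.

The Newtonian limit of the Boltzmann equation was studied in
\cite{Calogero,Strain}, and the passage from Euler--Maxwell to Euler--Poisson in
\cite{PW}. Wang and Xiao \cite{WX} took both limits independently in the absence
of fields. The results below are due to Wang, Xiong and Zhang \cite{WXZ}, whose
proof is the only one we know. Our contribution is a simpler proof.

\subsection{Main results}
Fix $T>0$, an integer $k\ge5$, a number $\ell\ge14$ and an integer $s\ge8k+2$, and
set $s_0=s-2$. Let
\[
\|u(t)\|_{\mathcal H^r}=\sum_{|\alpha|\le r}\|\partial_{t,x}^\alpha u(t)\|_{L^2_x}.
\]
At $t=0$ the time derivatives are computed from the equations. In the following
hypotheses no constant depends on $\ep$ or $\cc$.
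\begin{itemize}
\item[(H1)] $(\rho,\uu,\phi)$ solves \eqref{EP}, with $\nabla\times\uu=0$,
$\inf\rho>0$ and $(\rho-\bar n,\uu,\nabla\phi)\in C([0,T];H^s)$.
\item[(H2)] The data for \eqref{rEM} have entropy $\bar\eta$, satisfy the Gauss
laws, and
\[
\|(n_\ee-\rho,\,u_\ee-\uu,\,E_\ee-\nabla\phi,\,B_\ee)(0)\|_{\mathcal H^{s_0}}
\le C\cc^{-1}.
\]
\end{itemize}
By Proposition \ref{p:fluid}, the solution of \eqref{rEM} then exists on $[0,T]$
for large $\cc$.
\begin{itemize}
\item[(H3)] There are $\alpha_*\in(\frac12,1)$ and a global Maxwellian
$J=n_MZ(T_M)^{-1}e^{-\En/T_M}$ such that $C^{-1}J\le\M\le CJ^{\alpha_*}$.
\item[(H4)] For $1\le n\le2k-1$ write $F_n=(V_n\cdot\psi)\M+F_n^\perp$ with
$\int\psi F_n^\perp\,dp=0$. The data for $(V_n,U_n)$ satisfy the Gauss laws and
$\|(V_n,U_n)(0)\|_{\mathcal H^{s_0-4n}}\le C$.
\end{itemize}
The coefficients $(F_n,U_n)$ are constructed in Proposition \ref{p:coef}. For the
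remainder we use the notation
\[
f=F_R/\sqrt\M,\qquad g=F_R/\sqrt J,\qquad h=\jp^\ell g
\]
and the norms
\begin{align*}
\sH(t)&=\sup_{[0,t]}\big(\ep^{3/2}\|h\|_\infty+\ep^{5/2}\|\nabla_{x,p}h\|_\infty\big),\\
\sU(t)&=\sup_{[0,t]}\big(\ep^{5/2}\|U_R\|_\infty+\ep^{7/2}\|\nabla_xU_R\|_\infty\big),\\
\sE(t)&=\sup_{[0,t]}\big(\|f\|_{H^1_{x,p}}+\|U_R\|_{H^1}\big),
\qquad\sX=\sH+\sU+\sE .
\end{align*}
The initial remainder is measured by
\begin{align*}
\mathcal I_0&=\sup_{x,p}\,(1+|x|)
\big(|h|+|\nabla_{x,p}h|+|\nabla_xU_R|+|\nabla_x^2U_R|\big)\big|_{t=0},\\
\mathcal D_0&=\ep^{5/2}\|U_R(0)\|_\infty+\ep^{3/2}\mathcal I_0
+\|f(0)\|_{H^1}+\|U_R(0)\|_{H^1}+1 .
\end{align*}
Since we seek classical solutions, the derivatives in $\mathcal I_0$ are understood
to be continuous and the data to satisfy the Gauss laws.

\begin{theorem}\label{t1}
Assume \textup{(H1)--(H4)}. Suppose that the initial data have the form
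\eqref{exp}, with $F^{\ep,\cc}(0)\ge0$ and $\mathcal D_0\le C$. There are positive
constants $\ep_0,\cc_0,C_T$, independent of $\ep$ and $\cc$, with the following
property. For $0<\ep\le\ep_0$ and $\cc\ge\cc_0$, system \eqref{rvmb} has a unique
classical solution of the form \eqref{exp} on $[0,T]$ with $\sX(T)<\infty$. It
satisfies $F^{\ep,\cc}\ge0$,
\begin{equation}\label{main1}
\sX(T)\le C_T\mathcal D_0,
\end{equation}
and
\begin{equation}\label{main2}
\sup_{[0,T]}\Big\{\Big\|\frac{F^{\ep,\cc}-\M}{\sqrt J}\Big\|_{W^{1,\infty}}
+\Big\|\frac{F^{\ep,\cc}-\M}{\sqrt\M}\Big\|
+\|U^{\ep,\cc}-U_\ee\|_{W^{1,\infty}\cap L^2}\Big\}\le C_T\ep .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, let
$\mu=\rho(2\pi\theta)^{-3/2}e^{-|p-\uu|^2/(2\theta)}$. There is $\delta_0>0$,
independent of $\ep$ and $\cc$, such that
\[
\sup_{[0,T]}\Big\{\|e^{\delta_0|p|}(F^{\ep,\cc}-\mu)\|_\infty
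+\|E^{\ep,\cc}-\nabla\phi\|_\infty+\|B^{\ep,\cc}\|_\infty\Big\}
\le C_T(\ep+\cc^{-1}).
\]
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{WXZ}, with the assumptions that are
spread through that paper collected in one place.

Hypothesis (H1) holds for the solutions used there. These are Guo's global smooth
solutions \cite{Guo98} with data $(\bar n+\epsilon\varrho,\epsilon\upsilon)$, where
$\varrho,\upsilon\in C_c^\infty$, $\int\varrho=0$, $\nabla\times\upsilon=0$ and
$\epsilon$ is small. In \cite{WXZ}, (H2) is imposed after subtracting a corrector
of size $\cc^{-1}$, which makes no difference. Hypothesis (H4) is written there in
the basis $(1,p,p^0/\cc)$. Since $p^0/\cc=1+\En/\cc^2$, a bound in that basis
implies ours.
\end{remark}

\begin{remark}
Estimate \eqref{main1} bounds the $H^1$ norm of $(f,U_R)$ uniformly in $\ep$, as
stated in \cite{WXZ}. The $H^1$ inequality actually derived in
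\cite[Section 9]{WXZ} carries a factor $\ep^{-1}$, and the one in \cite{GX} carries
$\ep^{-1/2}$. Lemma \ref{l:D} removes this loss.
\end{remark}

\subsection{Main difficulties and strategy of the proof}\

\smallskip\noindent\textbf{(1) The collision operator.}
In \cite{WXZ}, following \cite{GuoStrain}, momentum derivatives are taken in two
parametrizations of the collisions, on two $\cc$-dependent regions. We never
differentiate a parametrization. The boost fields $\gamma\partial_{p_i}$ obey a
Leibniz rule, and the factors $\gamma$ that they introduce are harmless. This rule
is due to Cao and Li \cite[Theorem 1.2]{CL}, who used it near vacuum. We rederive
it from Lorentz invariance.

The other main input is a pointwise kernel bound. Bounds of this kind that are
uniform in $\cc$ come from \cite{WX}. Ours follows in a few lines from the
convexity of $\En$. It gives the spectral gap, the decay of $\Lb^{-1}$ and the
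compactness needed in the $L^\infty$ estimate.

\smallskip\noindent\textbf{(2) The fluid equations and the coefficients.}
In the entropy variables $V$ (see \cite{FL}), rEM and its linearization are
symmetric hyperbolic, with moments of $\M$ as coefficients. Their positivity and
their limits as $\cc\to\infty$ need no explicit formulas. The only corrector
required is the magnetic one. That irrotationality puts it in $L^2$ was observed
in \cite{WXZ}.

\smallskip\noindent\textbf{(3) The remainder.}
We freeze the coefficients in \eqref{rem} and prove three linear inequalities.

For $\sH$, the vector $(g,\ep\nabla_{x,p}g)$ satisfies a single differential
inequality. Hence the double Duhamel argument of \cite{Vidav,Guo10} is needed only
once.

For $\sU$, we use only the first Glassey--Strauss representation \cite{GS86}, and
apply it to the equation and to its $x$-derivative. This avoids the second
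representation and its singular integrals. The subtraction of the kernels at $p=0$
and the comparison with the instantaneous Coulomb field are taken from \cite{WXZ}.

For $\sE$, we replace $\partial$ by
$\Pb\partial\Pb+\Pb^\perp\partial\Pb^\perp$, where $\Pb$ projects onto the kernel
of $\Lb$. This is the connection in Kato's adiabatic theorem \cite{Kato}. It makes
the commutator with $\ep^{-1}\Lb$ purely microscopic. For momentum derivatives a
related idea appears in \cite{GX}.

\subsection{Organization of the paper}
Section \ref{s2} treats the collision operator, Section \ref{s3} the fluid limit,
and Section \ref{s4} the coefficients. The three inequalities are proved in
Sections \ref{s5}--\ref{s7}. In Section \ref{s8} we combine them and construct the
solution.

\subsection{Notations}
Constants $C$, and those implied by $\lesssim$, $\approx$ and $O(\cdot)$, are
independent of $\ep$ and $\cc$. Constants $C_*$ may depend on both. The letter
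$\delta$ denotes a uniform positive constant that may decrease from line to line.
We always take $\ep$ small and $\cc$ large, with neither threshold depending on
the other parameter.

We write $\jp=(1+|p|^2)^{1/2}$, and $\|\cdot\|$ is the $L^2$ norm in $x$ or in
$(x,p)$. For functions of $p$,
\[
|g|_l=\sup_p\jp^l|g|,\qquad |f|_\nu^2=\int\nu_*f^2\,dp,\qquad
\nu_*(p)=\jp/\gamma(p).
\]
The norm $\|\cdot\|_\nu$ includes integration in $x$. Finally,
$\mathsf k(\xi)=|\xi|^{-1}e^{-\delta|\xi|}$. This function lies in $L^1\cap L^2$
and absorbs powers of $\langle\xi\rangle$ when $\delta$ is decreased.

\section{Preliminaries}\label{s2}

\subsection{Elementary inequalities}
For $\cc\ge2$, direct computation gives
\begin{gather}
1\le\gamma\le\jp,\qquad|\nabla\gamma|\le\cc^{-1},\qquad\nabla\En=\hat p,\qquad
\gamma^{-3}I\le\nabla^2\En\le I,\label{el1}\\
\tfrac13\min\{|p|^2,\cc|p|\}\le\En\le\tfrac12|p|^2,\qquad
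\big|\En-\tfrac12|p|^2\big|+|\hat p-p|\le\cc^{-2}\jp^4,\label{el2}\\
\max\{1,|\hat p|\}\le\nu_*\le\cc,\qquad\nu_*\approx\min\{\jp,\cc\}.\label{el3}
\end{gather}
All derivatives of $\gamma$ and $\hat p$ of order at least one are uniformly
bounded.

Let $V$ range over a compact set $\mathcal V\subset\R^4\times(0,\infty)$. By
\eqref{el2}, $e^{V\cdot\psi}\lesssim e^{-|p|}$ for large $\cc$. Moreover the moments
of $e^{V\cdot\psi}$ converge to their Newtonian values at the rate $\cc^{-2}$,
together with all their $V$-derivatives.

\subsection{Estimates on the collision operator}
The measure $dp\,d\pi_p$ is invariant under $p\leftrightarrow q$, under
$p'\leftrightarrow q'$ and under $(p,q)\leftrightarrow(p',q')$. Integrating out
$(p',q')$ in the center of momentum frame turns $d\pi_p$ into $4\pi v\,dq$, where
\[
v=\frac{\cc\,\mathfrak g\sqrt{\mathfrak s}}{4p^0q^0},\qquad
\mathfrak g^2=\mathfrak s-4\cc^2=|p-q|^2-(p^0-q^0)^2
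=2\,\frac{\cc^2|p-q|^2+|p\times q|^2}{p^0q^0+p\cdot q+\cc^2}.
\]
Since $\cc^2+|p||q|\le p^0q^0$, we have $\mathfrak s\le4p^0q^0$ and
$\cc|p-q|/\sqrt{p^0q^0}\le\mathfrak g\le|p-q|$. For $|q|\le1$ we also have
$\mathfrak s\ge\cc p^0$. Therefore
\begin{equation}\label{v}
v\le\min\{\cc,|p-q|\}\lesssim\nu_*(p)\langle q\rangle,\qquad
v\gtrsim|p-q|/\gamma(p)\ \text{ if }|q|\le1 .
\end{equation}
In particular, for $V\in\mathcal V$ the collision frequency satisfies
\[
\nu:=4\pi\int v\,\M(q)\,dq\approx\nu_* .
\]

Given a function $m$, define
\[
\Gamma_m(f,g)=\int m(q)\big[f(p')g(q')+f(q')g(p')-f(p)g(q)-f(q)g(p)\big]\,d\pi_p .
\]
If $m^2$ is a Maxwellian, then $\Qs(mf,mg)=m\,\Gamma_m(f,g)$.

\begin{lemma}\label{l:G}
Suppose that $|m|+|a|\lesssim e^{-\delta|p|}$.
\begin{itemize}
\item[(i)] $|\Gamma_m(f,g)|\lesssim\nu_*\jp^{-l}|f|_l|g|_l$ for every $l\ge0$.
\item[(ii)] $\big|\int\Gamma_m(f,g)\,y\,dp\big|\lesssim|f|_3\,|g|_\nu\,|y|_\nu$.
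\item[(iii)] $\Gamma_m(a,g)=-\big(4\pi\int v\,ma\,dq\big)g+\int K(p,q)g(q)\,dq$, where
\[
|K(p,q)|\lesssim\gamma(p)^{-1}\mathsf k(p-q)=\nu_*(p)\jp^{-1}\mathsf k(p-q).
\]
\end{itemize}
Bounds \textup{(i)} and \textup{(ii)} remain true if each term of the integrand is
replaced by its absolute value.
\end{lemma}

\begin{proof}
As a function of $|p|$, $\En$ is increasing and convex and vanishes at zero.
Conservation of energy therefore gives $|p|\le|p'|+|q'|$, so that
$\jp\lesssim\langle p'\rangle\langle q'\rangle$. With \eqref{v} this proves (i).

By the Cauchy--Schwarz inequality and the symmetries of $dp\,d\pi_p$, each of the
four terms in (ii) is at most a constant times
\[
\Big(\iint v\,m(q)^2y(p)^2\,dq\,dp\Big)^{1/2}
\Big(\iint v\,f(q)^2g(p)^2\,dq\,dp\Big)^{1/2}.
\]
Now (ii) follows from \eqref{v}.

In (iii), the loss kernel $-4\pi v\,a(p)m(q)$ obeys the bound by \eqref{v}. The two
gain terms are equal. Put $\xi=p-p'$, so that $q'=q+\xi$. Each gain term has the
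kernel
\begin{equation}\label{ker}
\int\frac{\cc^2\mathfrak s\;m(q)\,a(q+\xi)}{2p^0q^0p'^0q'^0}\,
\delta^{(1)}\big(\En(q+\xi)-\En(q)-\En(p)+\En(p')\big)\,dq
\end{equation}
in the variables $(p,p')$. Since $\mathfrak s\le4p'^0q'^0$, the factor
$\cc^2\mathfrak s/(2p^0q^0p'^0q'^0)$ is at most $2/\gamma(p)$.

Let $r=|q|+|q+\xi|$. By \eqref{el1}, the derivative of $\En(q+\xi)-\En(q)$ in the
direction of $\xi$ is at least $|\xi|\langle r\rangle^{-3}$. So each line parallel
to $\xi$ meets the support of the Dirac mass at most once. That point contributes
at most $C\gamma(p)^{-1}|\xi|^{-1}\langle r\rangle^3e^{-\delta r}$. The line
through $q_\perp\in\xi^\perp$ has $r\ge\max\{|\xi|,|q_\perp|\}$, and integration
over $q_\perp$ proves (iii).
\end{proof}

The next identity is the chain rule of \cite{CL}, in the form we need.

\begin{lemma}\label{l:L}
Let $\kappa=1$ if $\partial$ is a derivative in $t$ or $x$, and let $\kappa=\gamma$
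if $\partial=\partial_{p_i}$. Then
\begin{equation}\label{leib}
\kappa\,\partial\Gamma_m(f,g)=\Gamma_{\kappa\partial m}(f,g)
+\Gamma_m(\kappa\partial f,g)+\Gamma_m(f,\kappa\partial g)
-(\partial\kappa)\Gamma_m(f,g).
\end{equation}
Suppose that $|m|+|\partial m|\lesssim e^{-\delta|p|}$. After division by $\kappa$,
each term on the right satisfies \textup{(i)} and \textup{(ii)} of Lemma \ref{l:G}
with the factors $\kappa$ deleted from its arguments.
\end{lemma}

\begin{proof}
Only $\partial=\partial_{p_i}$ needs an argument. By \eqref{Q}, the measure
$\gamma(p)\,d\pi_p$ is Lorentz invariant. Hence, for any boost $\Phi$ acting on
momenta,
\[
\big(\gamma\,\Gamma_m(f,g)\big)\circ\Phi
=\gamma\,\Gamma_{m\circ\Phi}(f\circ\Phi,g\circ\Phi).
\]
The boosts in the $i$-th direction are generated by $\gamma\partial_{p_i}$, and
differentiating at the identity gives \eqref{leib}.

On the support of $\pi_p$, each of $\gamma(q),\gamma(p'),\gamma(q')$ is at most
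$\gamma(p)+\gamma(q)\le2\gamma(p)\langle q\rangle$. The factor $\langle q\rangle$ is
absorbed by $m(q)$ or by $\partial m(q)$.
\end{proof}

\subsection{Coercivity}
Let $\Lb f=-\Gamma_{\sqrt\M}(\sqrt\M,f)=\nu f-\mathbf Kf$. This operator is
symmetric and nonnegative, and it annihilates the components of $\psi\sqrt\M$. Let
$\Pb$ be the orthogonal projection onto their span, and $\Pb^\perp=I-\Pb$. The
following statement, and the plan of its proof, are from \cite{WX}.

\begin{lemma}\label{l:gap}
There is $\zeta>0$ such that $\langle\Lb f,f\rangle\ge\zeta|\Pb^\perp f|_\nu^2$ for
all $V\in\mathcal V$ and all large $\cc$.
\end{lemma}

\begin{proof}
Otherwise there are $\cc_i\to\infty$, $V_i\to V$ and $f_i=\Pb_i^\perp f_i$ with
$\langle\nu_if_i,f_i\rangle=1$ and $\langle\mathbf K_if_i,f_i\rangle\to1$. Along a
subsequence, $f_i\rightharpoonup f$ in $L^2$. Let
$\Lb_\infty=\nu_\infty-\mathbf K_\infty$ be the Newtonian hard sphere operator at
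$V$. Then $f$ is orthogonal to the Newtonian functions $\psi\sqrt\M$, and
$\langle\nu_\infty f,f\rangle\le1$.

By Lemma \ref{l:G}(iii), the region $|p|>N$ contributes $O(N^{-1/2})$ to
$\langle\mathbf K_if_i,f_i\rangle$. On $|p|\le N$, the kernels of $\mathbf K_i$ are
dominated by a function in $L^2(dp\,dq)$. They converge almost everywhere to the
kernel of $\mathbf K_\infty$, by dominated convergence in the $q_\perp$-integral
that evaluates \eqref{ker}. So they converge there in Hilbert--Schmidt norm, and
$\langle\mathbf K_\infty f,f\rangle=1$.

Thus $f\neq0$ and $\langle\Lb_\infty f,f\rangle\le0$. This contradicts the
classical fact that $\Lb_\infty$ is nonnegative with null space spanned by
$\psi\sqrt\M$ \cite[Chapter 7]{CIP}.
\end{proof}

\section{The Newtonian limit for rEM}\label{s3}

Let $V^\infty$ be given by \eqref{V} with $\cc=\infty$ and the state
$(\rho,\uu,\theta)$, so that $\mu=e^{V^\infty\cdot(1,p,-|p|^2/2)}$.

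\begin{proposition}\label{p:fluid}
Assume \textup{(H1)} and \textup{(H2)}. For large $\cc$, system \eqref{rEM} has a
unique smooth solution on $[0,T]$. The function $V$ stays in a fixed compact set
$\mathcal V$, and for a constant vector $\bar V$ depending on $\cc$,
\[
\|(V-\bar V,U_\ee)\|_{\mathcal H^{s_0}}\lesssim1,\qquad
\|(V-V^\infty,\,E_\ee-\nabla\phi,\,B_\ee)\|_\infty\lesssim\cc^{-1}.
\]
\end{proposition}

\begin{proof}
Since $\dv_pG[U]=0$, system \eqref{rEM} reads
\begin{equation}\label{sym}
\mathbf A_0\partial_tV+\sum_i\mathbf A_i\partial_{x_i}V=\mathbf B\,U_\ee,\qquad
\partial_tU_\ee+\cc\,\mathcal AU_\ee=4\pi(\jj[\M],0).
\end{equation}
Its coefficients are the functions of $V$ given by
\[
\mathbf A_0=\int\psi\otimes\psi\,\M\,dp,\qquad
\mathbf A_i=\int\hat p_i\,\psi\otimes\psi\,\M\,dp,\qquad
\mathbf BU=\int(G[U]\cdot\nabla_p\psi)\,\M\,dp .
\]
They converge in $C^\infty_{\rm loc}$ at the rate $\cc^{-1}$. The limit of
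$\mathbf A_0$ is the Gram matrix of five independent functions, so $\mathbf A_0$ is
uniformly positive on compact sets. By \eqref{EP}, $V^\infty$ solves the limit of
the first equation with electric field $\nabla\phi$.

By the implicit function theorem, the relation $\eta=\bar\eta$ defines a temperature
$\theta_\cc(n)$ that converges in $C^\infty_{\rm loc}$, at the rate $\cc^{-2}$, to
the one in \eqref{EP}. Let $V^{\rm app}$ and $\bar V$ be given by \eqref{V} for the
states $(\rho,\uu,\theta_\cc(\rho))$ and $(\bar n,0,\theta_\cc(\bar n))$. Put
\[
U^{\rm app}=(\nabla\phi,\cc^{-1}B^\flat),\qquad
B^\flat=-4\pi\nabla\times(-\Delta)^{-1}\big((\rho-\bar n)\uu\big).
\]
By (H1) and \eqref{EP}, $(\rho-\bar n,\uu,\nabla\phi)$ is bounded in $\mathcal H^s$.
So the derivatives of $(\rho-\bar n)\uu$ up to order $s$ lie in $L^1\cap L^2$, and
$B^\flat$ is bounded in $\mathcal H^s$ by the Hardy--Littlewood--Sobolev
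inequality.

Let $\mathbb P$ be the projection onto divergence-free fields. Because
$\mathbb P\uu=0$, we have $\nabla\times B^\flat=-4\pi\mathbb P(\rho\uu)$. Also
$\partial_t\nabla\phi=4\pi(I-\mathbb P)(\rho\uu)$. Hence
\[
\partial_tU^{\rm app}+\cc\,\mathcal AU^{\rm app}
=(4\pi\rho\uu,\ \cc^{-1}\partial_tB^\flat).
\]
Thus $(V^{\rm app},U^{\rm app})$ solves \eqref{sym} up to an error $O(\cc^{-1})$ in
$\mathcal H^{s-1}$.

By (H2), the difference $Y=(V-V^{\rm app},U_\ee-U^{\rm app})$ is initially
$O(\cc^{-1})$ in $\mathcal H^{s_0}$. The operator $\cc\mathcal A$ is skew-adjoint
and commutes with $\partial_{t,x}^\alpha$, so it drops out of the energy estimate
for symmetric hyperbolic systems \cite[Chapter 2]{Majda}. As long as
$\|Y\|_{\mathcal H^{s_0}}$ is small, that estimate gives
\[
\|Y(t)\|_{\mathcal H^{s_0}}^2\lesssim\cc^{-2}
+\int_0^t\|Y\|_{\mathcal H^{s_0}}^2\,d\tau .
\]
Gronwall's inequality and continuation give
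$\|Y\|_{\mathcal H^{s_0}}\lesssim\cc^{-1}$ on $[0,T]$. The Gauss laws and the
relation $\eta=\bar\eta$ are propagated by the equations.
\end{proof}

From now on (H1)--(H4) are in force. By (H3), $\M/\sqrt J\lesssim e^{-\delta|p|}$.
Its derivatives obey the same bound, multiplied by products of derivatives of $V$.

\section{Uniform-in-$\cc$ estimates on the coefficients of the expansion}\label{s4}

For $3\le r\le s_0$, we write $F\in\mathcal S^r$ if, uniformly in $t$ and $\cc$,
\[
\big\|\,|\partial_{t,x}^\alpha\partial_p^\beta(F/\sqrt J)|_l\,\big\|_{L^2_x}
\le C_{l,\beta}\qquad\text{for }|\alpha|\le r\text{ and all }l,\beta .
\]
For $|\alpha|\le r-2$ the same bound then holds in $L^\infty_x$. By \eqref{el1},
the class does not change if $\partial_p^\beta$ is replaced by products
$\Lambda^\beta$ of $|\beta|$ boost fields $\gamma\partial_{p_i}$. Hence Lemmas
\ref{l:G}(i) and \ref{l:L} show that $\Qs$ maps $\mathcal S^r\times\mathcal S^r$
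into $\mathcal S^r$.

\begin{lemma}\label{l:inv}
If $H\in\mathcal S^r$ and $\int\psi H\,dp=0$, there is a unique $F\in\mathcal S^r$
with $-\Qs(\M,F)=H$ and $\int\psi F\,dp=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Decay.} Fix $(t,x)$ and $l\ge2$, and normalize $|H/\sqrt J|_l=1$.
Lemma \ref{l:gap} and the Lax--Milgram theorem give a unique solution with
$|F/\sqrt\M|_\nu\lesssim1$. The equation, together with $\mathsf k\in L^2$, then
gives $|F|\lesssim\sqrt\M$.

Write $\Qs(\M,F)=-\nu F+\int\widetilde K(p,q)F(q)\,dq$. We claim that
\[
\int|\widetilde K(p,q)|\,w(q)\,dq\lesssim\nu\jp^{-1}w(p)
\]
for $w=\sqrt\M$ and for $w=\jp^{-l}\sqrt J$. Indeed, this is Lemma \ref{l:G}(iii)
with $(m,a)=(\sqrt\M,\sqrt\M)$ and with $(m,a)=(\sqrt J,\M/\sqrt J)$. So the
inequality also holds for $w_\tau=\jp^{-l}\sqrt J+\tau\sqrt\M$, uniformly in
$\tau>0$.

The number $b_\tau=\sup|F|/w_\tau$ is finite. For a fixed large $N$, the equation
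gives $|F|/w_\tau\le\frac12b_\tau+C$ on $|p|>N$. On $|p|\le N$ we already know that
$|F|/w_\tau\le C$. Hence $b_\tau\lesssim1$, and we let $\tau\to0$.

Put $\mathcal Lg=-\Gamma_{\sqrt J}(\M/\sqrt J,g)$. After splitting off the
hydrodynamic part, we have shown that every rapidly decreasing $g$ satisfies
\begin{equation}\label{inv}
|g|_l\lesssim|\mathcal Lg|_l+\Big|\int\psi\sqrt J\,g\,dp\Big| .
\end{equation}

\emph{Step 2. Derivatives.} Let $g=F/\sqrt J$, and apply \eqref{inv} to
$\partial_{t,x}^\alpha\Lambda^\beta g$. By \eqref{leib},
$\mathcal L\partial^\alpha\Lambda^\beta g$ equals
$\partial^\alpha\Lambda^\beta(H/\sqrt J)$ plus terms with fewer derivatives on $g$,
which Lemma \ref{l:G}(i) controls. The moments in \eqref{inv} vanish if $\beta=0$.
Otherwise, integration by parts bounds them by $|\partial^\alpha g|_l$. The same
argument applied to difference quotients, along translations and boosts, shows that
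these derivatives exist.

By induction, $|\partial^\alpha\Lambda^\beta g|_l$ is bounded by a finite sum of
products
\[
|\partial^{\alpha_0}\Lambda^{\beta'}(H/\sqrt J)|_{l'}\,
|\partial^{\alpha_1}V|\cdots|\partial^{\alpha_j}V|,\qquad
\textstyle\sum_i|\alpha_i|\le|\alpha| .
\]
In each product, all factors but one have at most $r-2$ derivatives in $(t,x)$ and
are therefore bounded. Hence $F\in\mathcal S^r$.
\end{proof}

\begin{proposition}\label{p:coef}
The data in \textup{(H4)} determine $(F_n,U_n)$ for $1\le n\le2k-1$, with
$F_n\in\mathcal S^{s_0-4n}$ and $\|U_n\|_{\mathcal H^{s_0-4n}}\lesssim1$. Moreover,
$\nn[A]=0$ and $A$ is bounded in $\mathcal S^3$ uniformly in $\ep$.
\end{proposition}

\begin{proof}
Suppose that the orders below $n$ are known, and let $r=s_0-4(n-1)$. The kinetic
equation of order $n-1$ has the form $-\Qs(\M,F_n^\perp)=H_n$ with
$H_n\in\mathcal S^{r-1}$. The moments of $H_n$ vanish, by the previous step or by
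\eqref{rEM}. Lemma \ref{l:inv} gives $F_n^\perp\in\mathcal S^{r-1}$.

The moments of the kinetic equation of order $n$, together with Maxwell's
equations, form a linear system for $(V_n,U_n)$. Its principal part is
\[
\Big(\mathbf A_0\partial_tV_n+\sum_i\mathbf A_i\partial_{x_i}V_n,\quad
\partial_tU_n+\cc\,\mathcal AU_n\Big).
\]
Its zero order coefficients are bounded in $\mathcal H^{s_0-1}$ up to constants, and
its source is bounded in $\mathcal H^{r-2}$. The energy estimate used in Section
\ref{s3}, with (H4), bounds $(V_n,U_n)$ in $\mathcal H^{r-4}$. The Gauss laws
persist because $\partial_t\nn[F_n]+\dv\jj[F_n]=0$.

These continuity equations also give $\nn[A]=0$. Finally, all terms of order less
than $2k-1$ cancel in $\ep^kA$, and $s_0-4(2k-1)\ge4$.
\end{proof}

\section{Characteristics and $W^{1,\infty}$-estimate for $h$}\label{s5}

\subsection{The linear problem}
Let $(\widetilde F_R,\widetilde U_R)$ be a $C^1$ pair whose norm $\sX(T)$ is at most
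$\ep^{-1}$. Put
\[
G=G[U^a+\ep^k\widetilde U_R],\qquad\Tr=S+G\cdot\nabla_p,\qquad
\M+\ep\mathcal N=F^a+\tfrac12\ep^k\widetilde F_R .
\]
Since $k\ge5$, Propositions \ref{p:fluid} and \ref{p:coef} give
\begin{equation}\label{frozen}
\|U^a+\ep^k\widetilde U_R\|_{W^{1,\infty}\cap H^1}
+\|\jp^\ell\mathcal N/\sqrt J\|_{W^{1,\infty}}\lesssim1 .
\end{equation}
In Sections \ref{s5}--\ref{s7}, $(F_R,U_R)$ is a $C^1$ solution, with the given
data and with $\sX(T)<\infty$, of
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\Tr F_R=\ep^{-1}\Qs(\M,F_R)+\Qs(\mathcal N,F_R)-G[U_R]\cdot\nabla_pF^a+A,\\
&\partial_tU_R+\cc\,\mathcal AU_R=4\pi(\jj[F_R],0).
\end{aligned}\right.
\end{equation}
Integration in $p$ shows that charge is conserved, so the Gauss laws in \eqref{rem}
hold as well. The vector field $(\hat p,G)$ is uniformly Lipschitz and divergence
free. We denote by $(X(\tau),P(\tau))$ its trajectory through $(x,p)$ at time $t$.
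Equations for first derivatives are understood along these trajectories.

\subsection{The estimate}

\begin{proposition}\label{p:H}
$\sH(t)\lesssim\mathcal D_0+\sU(t)+\sE(t)$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
\emph{Step 1. A differential inequality.} The function $g=F_R/\sqrt J$ solves
\begin{equation}\label{geq}
\Tr g=\frac1\ep\Gamma_{\sqrt J}\Big(\frac{\M}{\sqrt J},g\Big)
+\Gamma_{\sqrt J}\Big(\frac{\mathcal N}{\sqrt J},g\Big)
+\frac{G\cdot\hat p}{2T_M}\,g+\frac{A-G[U_R]\cdot\nabla_pF^a}{\sqrt J}.
\end{equation}
Let $\hb=\ep^{3/2}\jp^\ell(g,\ep\nabla_{x,p}g)$, so that
$\sup_{[0,t]}\|\hb\|_\infty\approx\sH(t)$.

Apply $\ep\partial$ to \eqref{geq}, where $\partial$ is a derivative in $x$ or $p$.
By \eqref{leib}, the only term that keeps the factor $\ep^{-1}$ is
\[
\ep^{-1}\kappa^{-1}\Gamma_{\sqrt J}\big(\M/\sqrt J,\ \kappa\,\ep\partial g\big).
\]
We split it by Lemma \ref{l:G}(iii). The kernel $\mathsf k$ absorbs the ratios
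$\kappa(q)/\kappa(p)$ and $\jp^\ell/\langle q\rangle^\ell$. All other terms are
bounded using Lemmas \ref{l:G}(i) and \ref{l:L}, estimate \eqref{frozen}, and the
inequalities $|\hat p|\lesssim\nu$ and $|[\partial,\Tr]g|\lesssim|\nabla_{x,p}g|$.
On $[0,t]$ we obtain
\begin{equation}\label{hineq}
\Big|\Tr\hb+\frac\nu\ep\hb\Big|\le\frac{C\nu}{\ep}
\Big(\jp^{-1}\,\mathsf k*|\hb|+\ep\sH+\sU+1\Big).
\end{equation}
Here the convolution is in $p$, and $\sH,\sU$ are evaluated at $t$.

\emph{Step 2. Duhamel's formula.} Put $I_N=\int_{|q|\le N}|\hb|\,dq$. For each
$\vartheta>0$ there is $N_\vartheta$ such that
\[
\jp^{-1}\mathsf k*|\hb|\le\vartheta\|\hb\|_\infty
+N_\vartheta\mathbf 1_{|p|\le N_\vartheta}I_{N_\vartheta}.
\]
For large $p$ this is clear. For bounded $p$, split $\mathsf k$ into a bounded part
with compact support and a part that is small in $L^1$.

Now integrate \eqref{hineq} along a trajectory. We use $\nu\ge\nu_0>0$ and the fact
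that $\ep^{-1}\nu\exp(-\ep^{-1}\int_\tau^{t}\nu)$ has integral at most one in $\tau$.
With $Y=\mathcal D_0+\ep\sH+\sU$, we get
\begin{equation}\label{duh}
|\hb(t,x,p)|\lesssim Y+\vartheta\sH+\frac{C_\vartheta}{\ep}
\int_0^te^{-\nu_0(t-\tau)/\ep}I_{N_\vartheta}(\tau,X(\tau))\,d\tau .
\end{equation}
The same holds at all earlier times. Taking one fixed small $\vartheta$, we find a
fixed $N$ such that
\begin{equation}\label{HI}
\sH\lesssim Y+\sup_{[0,t]\times\R^3}I_N .
\end{equation}

\emph{Step 3. The average $I_N$.} Integrate \eqref{duh} over $|p|\le N$, with a new
value of $\vartheta$. Let $0<\lambda<1$. The times with
$t-\tau\notin[\lambda\ep,\ep/\lambda]$ contribute at most
$C_\vartheta(\lambda+e^{-\nu_0/\lambda})\sH$.

For the remaining times, the Lipschitz bound on $(\hat p,G)$ gives
$P=p+O(t-\tau)$ and $\nabla_pP=I+O(t-\tau)$. Hence
\[
-\nabla_pX(\tau)=(t-\tau)\big(\nabla^2\En(p)+O(\ep/\lambda)\big).
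\]
By \eqref{el1}, for small $\ep$ this matrix is bounded below, as a quadratic form,
by $\frac12\langle N\rangle^{-3}(t-\tau)$ on the ball $|p|\le N$. So
$p\mapsto X(\tau)$ is injective there, and its Jacobian has modulus
$\gtrsim(\lambda\ep)^3$. By the Cauchy--Schwarz inequality,
\[
\int_{|p|\le N}I_{N_\vartheta}(\tau,X(\tau))\,dp
\lesssim(\lambda\ep)^{-3/2}\|I_{N_\vartheta}(\tau)\|_{L^2_x}
\le C_{\vartheta,\lambda}\,\sE .
\]
In the last step we used that $g/f$ and its derivatives are bounded for bounded
$p$. Altogether,
\[
I_N\lesssim Y+\big(\vartheta+C_\vartheta(\lambda+e^{-\nu_0/\lambda})\big)\sH
+C_{\vartheta,\lambda}\sE .
\]
Insert this in \eqref{HI}, and choose first $\vartheta$, then $\lambda$, and then
$\ep$ small.
\end{proof}

\section{$W^{1,\infty}$-estimate for $(E_R,B_R)$}\label{s6}

Let $\|F\|_\sharp=\|J^{-1/4}F\|_{L^\infty_{x,p}}$. This norm controls all moments
of $F$ in $p$.

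\begin{lemma}\label{l:field}
Suppose that $SF=\Sigma_1+\dv_p\Sigma_2$ with $\nn[\Sigma_1]=0$, and that
\[
\partial_tU+\cc\,\mathcal AU=4\pi(\jj[F],0),\qquad\dv E=-4\pi\nn[F],\qquad\dv B=0.
\]
Then, for $t\le T$,
\begin{align*}
\|U(t)\|_\infty\lesssim{}&\|U(0)\|_\infty+\|\langle x\rangle\nabla U(0)\|_\infty
+\|\langle x\rangle F(0)\|_\sharp\\
&+\Big(\|\nn[F](t)\|+\sup_{[0,t]}\|F\|_\sharp\Big)
+\int_0^t\|(\Sigma_1,\Sigma_2)\|_\sharp\,d\tau .
\end{align*}
The term in parentheses may be replaced by $C_*\int_0^t\|F\|_\sharp\,d\tau$.
\end{lemma}

\begin{proof}
By mollifying in $x$, we may assume smoothness in $x$. Put $b=\hat p/\cc$. Then
\[
(\partial_t^2-\cc^2\Delta)U=4\pi\cc^2\int
\big(\nabla F+b\,\cc^{-1}\partial_tF,\ b\times\nabla F\big)\,dp .
\]
So $U$ is the sum of a free wave $U^{\rm free}$ and the retarded potential of the
right side.

Write $\omega=z/|z|$ and $[F]=F(t-|z|/\cc,x+z,p)$. Then
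\[
[\cc^{-1}\partial_tF]=\frac{\cc^{-1}[SF]-b\cdot\nabla_z[F]}{1+b\cdot\omega},\qquad
[\nabla F]=\nabla_z[F]+\omega[\cc^{-1}\partial_tF].
\]
Substitute these in the retarded potential and integrate $\nabla_z$ by parts. This
gives the Glassey--Strauss representation \cite{GS86}:
\begin{align}
U(t,x)={}&U^{\rm free}
+\cc t\iint_{\mathbb S^2\times\R^3}\mathcal K_0\,F(0,x+\cc t\omega,p)\,d\omega\,dp
\nonumber\\
&+\iint_{|z|<\cc t}\Big(\frac{\mathcal K_1}{|z|^2}[F]
+\frac{\mathcal K_2}{\cc|z|}[SF]\Big)\,dz\,dp .\label{GS}
\end{align}
We need only two facts about the kernels $\mathcal K_i(\omega,b)$. They are
polynomials in $\omega$, $b$ and $(1+b\cdot\omega)^{-1}$, and
$\mathcal K_1(\omega,0)=\mathcal K_2(\omega,0)=(\omega,0)$. We have
$1-|b|\ge\frac12\jp^{-2}$, $|b|\le|p|/\cc$ and $|\nabla_pb|\le1/\cc$. Hence, for an
absolute constant $m$,
\begin{equation}\label{Ki}
|\mathcal K_i(\omega,b)-\mathcal K_i(\omega,0)|+|\nabla_p\mathcal K_i|
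\lesssim\cc^{-1}\jp^m .
\end{equation}

\emph{The data.} By Kirchhoff's formula, $U^{\rm free}$ is the mean of
$(U+\cc t\,\omega\cdot\nabla U+t\partial_tU)(0,x+\cc t\omega)$ over the sphere. Here
$|\partial_tU|\lesssim\cc|\nabla U|+|\jj|$. Since
\[
\cc t\int_{\mathbb S^2}|x+\cc t\omega|^{-1}\,d\omega\le4\pi,
\]
the first two terms of \eqref{GS} are bounded by the three norms of the data.

\emph{The terms that gain $\cc^{-1}$.} Since $\nn[SF]=0$, we may subtract
$(\omega,0)$ from $\mathcal K_2$. We then move $\dv_p$ onto the kernel. By
\eqref{Ki}, the term with $\mathcal K_2$ is bounded by a constant times
\[
\cc^{-2}\int_0^{\cc t}r\,\|(\Sigma_1,\Sigma_2)(t-r/\cc)\|_\sharp\,dr
\le T\int_0^t\|(\Sigma_1,\Sigma_2)\|_\sharp\,d\tau .
\]
In the same way, $\mathcal K_1-(\omega,0)$ contributes at most
$C\int_0^t\|F\|_\sharp\,d\tau$.

\emph{The Coulomb term.} What remains is $\int_{|z|<\cc t}z|z|^{-3}[\nn]\,dz$. It is
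at most $C\cc\int_0^t\|F\|_\sharp\,d\tau$, which proves the last assertion of the
lemma. For the uniform bound, use $\partial_t\nn+\dv\jj=0$ to write it as
\[
\int_{|z|<\cc t}\frac{z}{|z|^3}\,\nn(t,x+z)\,dz
+\int_0^t\int_{\cc\tau<|z|<\cc t}\frac{z}{|z|^3}\,\dv\jj(t-\tau,x+z)\,dz\,d\tau .
\]
Splitting at $|z|=1$ bounds the first integral by
$C(\|\nn(t)\|_\infty+\|\nn(t)\|)$. After an integration by parts in $z$, the second
is at most
\[
C\sup_{[0,t]}\|\jj\|_\infty\int_0^t\big(1+\log(t/\tau)\big)\,d\tau
\lesssim\sup_{[0,t]}\|F\|_\sharp .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:U}
$\displaystyle\sU(t)\lesssim\mathcal D_0+\sE(t)+\ep\sH(t)+\int_0^t(\sH+\sU)\,d\tau$.
\end{proposition}

\begin{proof}
By \eqref{lin}, Lemma \ref{l:field} applies to $(F_R,U_R)$ with
\[
\Sigma_1=\ep^{-1}\Qs(\M+\ep\mathcal N,F_R)+A,\qquad
\Sigma_2=-GF_R-G[U_R]F^a .
\]
The hypotheses of the lemma are preserved by $\partial_x$, so it also applies to
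$\ep\partial_x(F_R,U_R)$. By Lemma \ref{l:G}(i) and \eqref{frozen},
\begin{gather*}
\|\Sigma_i\|_\sharp+\ep\|\nabla_x\Sigma_i\|_\sharp\lesssim\ep^{-5/2}(\sH+\sU)+1,\\
\|F_R\|_\sharp+\ep\|\nabla_xF_R\|_\sharp\lesssim\ep^{-3/2}\sH,\qquad
\|\nn[F_R]\|_{H^1}\lesssim\sE .
\end{gather*}
The data contribute $O(\|U_R(0)\|_\infty+\mathcal I_0)$. Add the two estimates and
multiply by $\ep^{5/2}$.
\end{proof}

\section{$H^1$-estimate for $f$}\label{s7}

Call an integral operator in $p$ \emph{regular} if its kernel and the first
derivatives of its kernel in $(t,x,p,q)$ are $O(e^{-\delta(|p|+|q|)})$. The
projection $\Pb$ has the kernel
$\sqrt{\M(p)\M(q)}\;\psi(p)\cdot\mathbf A_0^{-1}\psi(q)$. So $\Pb$ and
$[\partial,\Pb]$ are regular for each of the six derivatives $\partial$ in $(x,p)$.
For each of them define
\[
\Db=\Pb\partial\Pb+\Pb^\perp\partial\Pb^\perp=\partial+\Theta,\qquad
\Theta=[\Pb,[\partial,\Pb]].
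\]
Then $\Db$ commutes with $\Pb$, and $\Theta$ is regular.

\begin{lemma}\label{l:D}
For large $\cc$,
\[
\langle\Db\Lb f,\Db f\rangle\ge\tfrac12\zeta\|\Pb^\perp\Db f\|_\nu^2
-C\|\Pb^\perp f\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
Let $f^\perp=\Pb^\perp f$ and $y=\Pb^\perp\Db f=\Pb^\perp\partial f^\perp$. Since
$\Lb=\Pb^\perp\Lb\Pb^\perp$, the left side equals
$\langle\partial(\Lb f^\perp),y\rangle$. Moreover,
$\partial f^\perp=y-[\partial,\Pb]f^\perp$. So Lemmas \ref{l:G}(ii) and \ref{l:L}
give
\[
\langle\partial(\Lb f^\perp),y\rangle
=\langle\kappa^{-1}\Lb(\kappa y),y\rangle+O\big(\|f^\perp\|_\nu\|y\|_\nu\big).
\]
The operator $\kappa^{-1}\Lb\kappa-\Lb$ vanishes if $\kappa=1$. If $\kappa=\gamma$,
its kernel is $K(p,q)\big(1-\gamma(q)/\gamma(p)\big)$, which is
$O(\cc^{-1}\mathsf k(p-q))$ by \eqref{el1} and Lemma \ref{l:G}(iii). Since
$\Pb y=0$, Lemma \ref{l:gap} bounds the first term on the right from below by
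$(\zeta-C/\cc)\|y\|_\nu^2$. Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{p:E}
$\displaystyle\sE(t)^2\lesssim\mathcal D_0^2+\int_0^t(\sE^2+\sH^2)\,d\tau$.
\end{proposition}

\begin{proof}
With $\Psi=\frac12\Tr\log\M$, the function $f=F_R/\sqrt\M$ solves
\[
\Tr f+\ep^{-1}\Lb f=\mathcal Z:=-\Psi f
+\Gamma_{\sqrt\M}\Big(\frac{\mathcal N}{\sqrt\M},f\Big)
+\frac{A-G[U_R]\cdot\nabla_pF^a}{\sqrt\M}.
\]
Therefore
\[
\Tr\Db f+\ep^{-1}\Db\Lb f=\partial\mathcal Z+\Theta\mathcal Z+[\Tr,\Db]f .
\]
We have $\|[\Tr,\Db]f\|\lesssim\sE$. Indeed,
$|[\Tr,\partial]f|\lesssim|\nabla_{x,p}f|$, and $\Theta$ is regular. We test the two
equations with $f$ and $\Db f$. It then remains to estimate
\begin{equation}\label{pair}
\langle\mathcal Z,f\rangle,\qquad\langle\partial\mathcal Z,\Db f\rangle,\qquad
\langle\mathcal Z,\Theta^*\Db f\rangle .
\end{equation}

Put $\sD=\|\Pb^\perp f\|_\nu+\sum_\partial\|\Pb^\perp\Db f\|_\nu$. Let $y$ be any of
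$f$, $\partial f$, $\Db f$ and $\Theta^*\Db f$. Then $y$ is the sum of a function
whose $\nu$-norm is at most $\sD$ and a function whose polynomially weighted $L^2$
norms are all $O(\sE)$. Hence, for $N\ge1$,
\begin{equation}\label{split}
\|y\|_\nu\lesssim\sE+\sD,\qquad
\|\jp^{3/2}\mathbf 1_{|p|\le N}\,y\|\lesssim\sE+N^{3/2}\sD .
\end{equation}

The last term of $\mathcal Z$ has $H^1$ norm $O(\sE+1)$. By (H3) and \eqref{frozen},
$\mathcal N/\sqrt\M$ and its gradient are $O(\jp^{2-\ell})$. So, by Lemmas
\ref{l:G}(ii) and \ref{l:L}, the middle term of $\mathcal Z$ contributes
$O((\sE+\sD)^2)$ to \eqref{pair}.

For the first term we cut in $p$, as in \cite{GJJ}. Since $\log\M=V\cdot\psi$,
\begin{equation}\label{Psi}
|\Psi|+|\nabla_{x,p}\Psi|\le a(t,x)\jp^3,\qquad
|f|+|\nabla_{x,p}f|\lesssim\jp^{-\ell}\big(|\nabla_{x,p}h|+\jp^2|h|\big),
\end{equation}
where $a$ is bounded in $L^2_x\cap L^\infty_x$. Take $N=\ep^{-3/10}$. By
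\eqref{split}, the region $|p|\le N$ contributes $O(\sE^2+\ep^{-9/10}\sD^2)$ to
\eqref{pair}. Because $\ell\ge14$,
\[
\big\|a\jp^3\mathbf 1_{|p|>N}(|f|+|\nabla_{x,p}f|)\big\|
\lesssim N^{-19/2}\|\nabla_{x,p}h\|_\infty+N^{-15/2}\|h\|_\infty\le\sH .
\]
So the region $|p|>N$ contributes $O(\sH\sE)$.

Finally, $\mathcal A$ is skew-adjoint, and hence
$\frac d{dt}\|U_R\|_{H^1}^2\lesssim\|U_R\|_{H^1}\|\jj[F_R]\|_{H^1}\lesssim\sE^2$.

For a large fixed constant $C_1$, the functional
\[
\mathscr F=C_1\|f\|^2+\sum_\partial\|\Db f\|^2+\|U_R\|_{H^1}^2
\]
is equivalent to $\|f\|_{H^1}^2+\|U_R\|_{H^1}^2$. By Lemmas \ref{l:gap} and
\ref{l:D} and the bounds above,
\[
\frac{d\mathscr F}{dt}+\frac\delta\ep\sD^2
\le C\big(\sE^2+\sH^2+1+\ep^{-9/10}\sD^2\big).
\]
For small $\ep$ the last term is absorbed, and we integrate in time.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s8}

\begin{proof}[Proof of Theorem \ref{t1}]
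\emph{Step 1. The uniform bound for \eqref{lin}.} Substitute Proposition \ref{p:U}
into Proposition \ref{p:H} and absorb $\ep\sH$. This gives
\[
\sH+\sU\lesssim\mathcal D_0+\sE+\int_0^t(\sH+\sU)\,d\tau .
\]
With Proposition \ref{p:E} we obtain
$\sX^2\lesssim\mathcal D_0^2+\int_0^t\sX^2\,d\tau$. Hence, for small $\ep$,
\begin{equation}\label{apriori}
\sX(T)\le C_T\mathcal D_0\le\ep^{-1}.
\end{equation}
This fixes $\ep_0$ and $\cc_0$. Steps 2--5 are qualitative, and in them $\ep$ and
$\cc$ are fixed. Since $\nu_*\le\cc$, the collision terms are then bounded
operators in the norms that define $\sH$ and $\sE$.

\emph{Step 2. The linear problem is solvable.} We use successive approximations,
starting from zero. To get the next iterate, solve the first equation of
\eqref{lin} along characteristics, with the previous iterate on the right side.
Then solve Maxwell's equations with the new current.

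The right side has zero integral in $p$. So charge is conserved, Lemma
\ref{l:field} applies to each iterate and to its $x$-derivatives, and \eqref{GS}
shows that the field is $C^1$. By \eqref{Psi}, we may treat $\Psi f$ as a source,
with $\|\Psi f\|_{H^1}\lesssim\|h\|_{W^{1,\infty}}$. Thus the iterates have finite
norm, and the norms $\sX_i$ of their successive differences satisfy
\[
\sX_{i+1}(t)\le C_*\int_0^t(\sX_{i+1}+\sX_i)\,d\tau .
\]
So the iterates converge to a $C^1$ solution with $\sX(T)<\infty$.

\emph{Step 3. The nonlinear problem.} By \eqref{apriori}, we may iterate the map
$(\widetilde F_R,\widetilde U_R)\mapsto(F_R,U_R)$, starting from zero. The
difference of the iterates $i+1$ and $i$ solves \eqref{lin} with zero data and with
$A$ replaced by
\[
\tfrac12\ep^{k-1}\Qs(F_R^i-F_R^{i-1},F_R^i)
-\ep^kG[U_R^i-U_R^{i-1}]\cdot\nabla_pF_R^i .
\]
Let $d_i(t)=\sup_{[0,t]}(\|h^{i+1}-h^i\|_\infty+\|U_R^{i+1}-U_R^i\|_\infty)$.
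Integration along characteristics and the last assertion of Lemma \ref{l:field}
give
\[
d_i(t)\le C_*\int_0^t(d_i+d_{i-1})\,d\tau .
\]
So the iterates converge uniformly to a Lipschitz solution of \eqref{rem}. It
satisfies \eqref{main1} by weak lower semicontinuity. The same inequality, applied
to the difference of two solutions, proves uniqueness.

\emph{Step 4. The solution is classical.} Let
$Y=(\jp^\ell\nabla_{x,p}g,\nabla_xU_R)\in L^\infty$. Differentiate \eqref{geq},
using \eqref{leib}, and integrate along the flow, which is bi-Lipschitz and
preserves measure. Use \eqref{GS} for $\nabla_xU_R$, with $\dv_p$ moved onto the
kernel. We obtain an identity
\[
Y=Y_0+\mathcal W(Y)\quad\text{almost everywhere}.
\]
Here $Y_0$ is bounded and continuous. The operator $\mathcal W$ consists of time
integrals along characteristics and backward light cones, whose coefficients
involve only continuous functions such as $g$ and $U_R$.

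The only term that is nonlinear in $Y$ is
$\ep^kG[\partial_xU_R]\cdot\nabla_pg$. We cut it off outside the bounded range of
$Y$. Then $\mathcal W$ preserves bounded continuous functions, and
\[
\|\mathcal W(Y)(t)-\mathcal W(Y')(t)\|_\infty
\le C_*\int_0^t\|Y-Y'\|_\infty\,d\tau .
\]
The Picard iterates for this identity are continuous and converge uniformly to $Y$.
So $Y$ is continuous, and by the equations so are the time derivatives.

\emph{Step 5. Positivity.} Let $F=F^{\ep,\cc}$ and $F_-=\max\{-F,0\}$. The loss term
of $Q(F,F)$ is a bounded multiple of $F$. In the gain term,
\[
F(p')F(q')\ge-F_-(p')|F(q')|-|F(p')|F_-(q').
\]
Since $F(0)\ge0$, integration along characteristics and Lemma \ref{l:G}(i) give
\[
\|F_-(t)/\sqrt J\|_\infty\le C_*\int_0^t\|F_-/\sqrt J\|_\infty\,d\tau .
\]
Hence $F\ge0$.

\emph{Step 6. The rate.} By Proposition \ref{p:coef}, the terms with $n\ge1$ in
\eqref{exp} contribute $O(\ep)$ to \eqref{main2}. By \eqref{main1}, the remainder
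contributes $O(\ep^{k-7/2})$. This is $O(\ep)$ because $k\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{p:fluid} and \eqref{el2},
$|\log\M-\log\mu|\lesssim\cc^{-1}\jp^4$. Therefore
\[
|\M-\mu|\le|\log\M-\log\mu|\max\{\M,\mu\}\lesssim\cc^{-1}e^{-\delta|p|}.
\]
By \eqref{main2}, $|F^{\ep,\cc}-\M|\lesssim\ep\sqrt J\lesssim\ep e^{-\delta|p|}$.
Adding these gives the bound on $F^{\ep,\cc}-\mu$. The bounds on the fields follow
from \eqref{main2} and Proposition \ref{p:fluid}.
\end{proof}

\end{document}
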